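\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\nodal}{\mathcal{N}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\rot}{\mathcal{R}}
\newcommand{\curv}{\mathcal{K}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}

\begin{document}

\title{{\Large\textbf{A comparison argument for the nodal set\\
of thin curved tubes}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
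\noindent
Freitas and Krej\v{c}i\v{r}\'{\i}k proved that the low Dirichlet
eigenfunctions of a thin curved tube, in any dimension and for any smooth
cross-section, are uniformly close to products of the ground state of the
cross-section with eigenfunctions of a one-dimensional Schr\"odinger
operator, and they located the nodal sets near the zeros of the latter.
We give a short proof of their theorem, with the same rate and the same
uniformity of the constants. It rests on one observation: a majorant of the
error which depends only on the transverse variables may be replaced by a
fixed multiple of its image under the Green operator of the cross-section.
The resulting bound vanishes on the whole boundary of the tube,
so the location of the nodal set follows directly from it.
\bigskip
\begin{itemize}
\item[\textbf{MSC\,2020:}] Primary 35J25; Secondary 35B25, 35B51, 35P15.
\item[\textbf{Keywords:}] Dirichlet Laplacian, thin tubes, nodal set,
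comparison principle.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $U\subset\Real^d$, $d\geq2$, be a bounded domain, and let
$u_1,u_2,\dots$ be real eigenfunctions of the problem
\begin{equation}
  \left\{
  \begin{aligned}
    -\Delta u &= \lambda u &&\mbox{in}\quad U\,,\\
    u &= 0 &&\mbox{on}\quad \partial U\,,
  \end{aligned}
  \right.
\end{equation}
listed in the order of their eigenvalues. The zeros of~$u_n$ in~$U$ form its
\emph{nodal set}~$\nodal(u_n)$, which cuts~$U$ into \emph{nodal domains}.
A conjecture made by Payne~\cite{Payne} for planar domains is now
usually stated as
\begin{equation}\label{Payne}
  \overline{\nodal(u_2)}\cap\partial U\neq\varnothing\,.
\end{equation}

This property holds for convex planar domains~\cite{Melas,Alessandrini}.
It can fail for multiply connected planar domains~\cite{HHN} and, if
$d\geq3$, for domains homeomorphic to a ball~\cite{Kennedy};
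see~\cite{Survey} for a survey. Proofs for convex domains in all
dimensions~\cite{Sun} and for simply connected planar domains~\cite{CLZ}
have been announced very recently.

For thin domains one can also say where the nodal set lies.
Jerison proved~\eqref{Payne} for long thin convex domains~\cite{Jerison}
and, in the plane, placed the nodal line near the zero of a solution of an
ordinary differential equation~\cite{Jerison1}.
Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} obtained a result of this type
for any fixed number of eigenfunctions of a thin curved tube,
which need be neither convex nor simply connected.

The difficulty in~\cite{FK} is to obtain \emph{pointwise} estimates for an
operator some of whose coefficients blow up as the tube shrinks.
The proof there starts with a norm-resolvent estimate and continues with an
$H^2$-estimate. A uniform bound is then derived from the generalized maximum
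principle and a Helmholtz problem on suitably selected small balls,
and a bound near the lateral boundary from an exterior-sphere barrier.
Finally, the two ends of the tube are treated by Courant's nodal domain
theorem and Harnack's inequality.
Two later papers deal with related geometries.
Krej\v{c}i\v{r}\'{\i}k and Tu\v{s}ek~\cite{KT} study layers about
hypersurfaces by means of Sobolev estimates of high order.
Lampart~\cite{Lampart} studies fibre bundles over a closed base by means of
adiabatic perturbation theory, the generalized maximum principle and elliptic
estimates in rescaled charts.

The aim of this paper is to prove the theorem of~\cite{FK} more simply.
The whole chain described above is replaced by an orthogonal projection and
one weak comparison lemma. The point is that the longitudinal part of the
operator annihilates functions of the transverse variables.
We therefore do not try to improve the regularity of the error.
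We improve that of a transverse \emph{majorant} of the error,
and this requires only the Green operator of a fixed cross-section.

Several ingredients are borrowed. The straightening of the tube is that
of~\cite{ES,DE,ChDFK}. The minimax argument for the eigenvalues is that
of~\cite{FK}. So are the ideas of bounding the supremum of the error along the
tube by its longitudinal derivative, and of using supersolutions which are
constant along the tube (see also~\cite{Jerison}).
Measuring functions against a ground state is familiar from the work of
Davies and Simon~\cite{DS}. What we add is the iteration and the barrier of
Proposition~\ref{Prop.key}, which make the other steps unnecessary.

Section~\ref{Sec.results} contains the statements.
The proof is given in Section~\ref{Sec.straight} for operators in a straight
tube, and is transferred to curved tubes in Section~\ref{Sec.curved}.
Section~\ref{Sec.shape} is a supplement, not needed for the main theorem,
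in which the same comparison argument shows that the nodal set is a union of
smooth graphs.

\section{Main results and ideas}\label{Sec.results}

We fix $d\geq2$, an interval $I:=(0,L)$ and a bounded connected open set
$\omega\subset\Real^{d-1}$ with $C^\infty$ boundary.
Points of $\Omega:=I\times\omega$ are written $(s,t)$, where
$t=(t_2,\dots,t_d)$. Let $E_1<E_2\leq\dots$ be the eigenvalues of the
Dirichlet Laplacian $-\Delta_D^\omega$, and let~$\J_1$ be its positive ground
state, normalized in $L^2(\omega)$.
For a real function $v_0\in C^\infty(\overline I)$, we denote by
$\mu_1\leq\mu_2\leq\dots$ the eigenvalues of
\begin{equation}\label{S}
  S:=-\Delta_D^I+v_0\,,
\end{equation}
and by $\phi_1,\phi_2,\dots$ corresponding real eigenfunctions, orthonormal in
$L^2(I)$.

\subsection{Thin curved tubes}

Let $\Gamma:\overline I\to\Real^d$ be a smooth unit-speed curve with a smooth
Frenet frame $e_1=\dot\Gamma,e_2,\dots,e_d$. Thus
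$\dot e_i=\sum_j\curv_{ij}e_j$, where the matrix~$\curv$ is skew-symmetric and
tridiagonal, and $\kappa_i:=\curv_{i,i+1}$ are the curvatures.
We suppose that
\begin{equation}\label{class}
  \|\kappa_1\|_{C^2(\overline I)}\leq C_\Gamma\,,\qquad
  \|\kappa_i\|_{C^1(\overline I)}\leq C_\Gamma
  \quad (2\leq i\leq d-1)\,.
\end{equation}
Put $\curv':=(\curv_{ij})_{i,j=2}^d$, and let $\rot=(\rot_{ij})_{i,j=2}^d$ be
a rotation-valued solution of $\dot\rot=-\rot\curv'$.
The vectors $\tilde e_i:=\sum_{j\geq2}\rot_{ij}e_j$, $i\geq2$, complete~$e_1$
to the \emph{Tang frame}, and $\dot{\tilde e}_i=-\kappa_1\rot_{i2}\,e_1$.
Hence, for small $\eps>0$, the map
$$
  \mathcal L(s,t):=\Gamma(s)+\eps\sum_{i=2}^d t_i\,\tilde e_i(s)
$$
is an immersion of~$\Omega$, and it induces the metric
\begin{equation}\label{metric}
  h^2\,ds^2+\eps^2\,|dt|^2\,,\qquad
  h(s,t):=1-\eps\,\kappa_1(s)\sum_{i=2}^d\rot_{i2}(s)\,t_i\,.
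\end{equation}
The \emph{tube}~$\tube$ is~$\Omega$ with this metric.
If~$\mathcal L$ is injective, $\tube$ is isometric to the Euclidean domain
$\mathcal L(\Omega)$. Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues
of its Dirichlet Laplacian $-\Delta_D^\tube$, counted with multiplicity.
The main theorem of~\cite{FK} is contained in the following statement.

\begin{Theorem}\label{Thm.tube}
Assume~\eqref{class}, take $v_0:=-\kappa_1^2/4$ in~\eqref{S}, and let
$N\geq1$. There are $\eps_0,C>0$, depending only on $N,L,C_\Gamma,\omega$
and~$d$, such that the following holds for $\eps\leq\eps_0$ and
$1\leq n\leq N$.
\begin{enumerate}
\item[(i)]
The eigenvalue~$\lambda_n$ is simple, and
$|\lambda_n-\eps^{-2}E_1-\mu_n|\leq C\eps$.
\item[(ii)]
It has an eigenfunction~$\Psi_n$ such that, everywhere in~$\Omega$,
$$
  \big|\Psi_n-h^{-1/2}\,\phi_n\otimes\J_1\big|
  \leq C\eps\,\dist(s,\partial I)\,\dist(t,\partial\omega)\,.
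$$
\item[(iii)]
If $(s,t)\in\Omega$ and $\dist(s,\nodal(\phi_n))>C\eps$, then
$\sgn\Psi_n(s,t)=\sgn\phi_n(s)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{Rem.statement}
Part~(ii) differs from the statement in~\cite{FK} in two respects.
The factor $\dist(s,\partial I)$ is an improvement.
Also, the comparison function in~\cite{FK} carries the normalizing
constant $\eps^{-(d-1)/2}$. With that convention the right-hand side must be
multiplied by the same constant, and this is the estimate proved there.
The constant is missing from the right-hand side in the arXiv version
of~\cite{FK}; Remark~\ref{Rem.scaling} shows that it cannot be left out in
general.
\end{Remark}

\subsection{Operators in a straight tube}

As in~\cite{FK}, Theorem~\ref{Thm.tube} is a special case of a result on the
operator
\begin{equation}\label{T}
  T:=A+V_\eps\,,\qquad
  A:=-\partial_1a_\eps\partial_1+\eps^{-2}(-\Delta'-E_1)\,,
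\end{equation}
defined in $L^2(\Omega)$ by its quadratic form on $H_0^1(\Omega)$.
Here $\partial_1=\partial/\partial s$, and a prime on~$\Delta$ or~$\nabla$
refers to the variables~$t$.

\begin{Assumption}\label{Ass}
The functions $a_\eps,V_\eps\in C^\infty(\overline\Omega)$ and
$v_0\in C^\infty(\overline I)$ are real, and for some constant $K>0$,
$$
  |a_\eps-1|\leq K\eps\,,\qquad
  |\partial_1a_\eps|\leq K\eps\,,\qquad
  |V_\eps-v_0|\leq K\eps\,,\qquad
  |v_0|\leq K\,.
$$
\end{Assumption}

This is implied by the corresponding assumption of~\cite{FK}.
Let $\sigma_1\leq\sigma_2\leq\dots$ be the eigenvalues of~$T$, counted with
multiplicity.

\begin{Theorem}\label{Thm.straight}
Let Assumption~\ref{Ass} hold, and let $N\geq1$. There are $\eps_0,C>0$,
depending only on $N,L,K,\omega$ and~$d$, such that the following holds for
$\eps\leq\eps_0$ and $1\leq n\leq N$.
\begin{enumerate}
\item[(i)]
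The eigenvalue~$\sigma_n$ is simple, and $|\sigma_n-\mu_n|\leq C\eps$.
\item[(ii)]
It has an eigenfunction~$\psi_n$ such that, everywhere in~$\Omega$,
$$
  |\psi_n-\phi_n\otimes\J_1|
  \leq C\eps\,\dist(s,\partial I)\,\dist(t,\partial\omega)\,.
$$
\item[(iii)]
If $(s,t)\in\Omega$ and $\dist(s,\nodal(\phi_n))>C\eps$, then
$\sgn\psi_n(s,t)=\sgn\phi_n(s)$.
\end{enumerate}
\end{Theorem}

The proof has three steps:
\smallskip\\
1.~the eigenvalues are estimated by the \emph{minimax principle};
\\
2.~the error is estimated in $L^2(\Omega)$ by an \emph{orthogonal projection};
\\
3.~the error is estimated pointwise by \emph{comparison}.
\smallskip\\
Step~3 is the main one. On functions of~$t$ alone, $\eps^2A+E_1$ acts
as~$-\Delta'$, whatever~$\eps$ and~$a_\eps$ are. Consequently, if~$g(t)$
majorizes the error, then essentially so does
$(E_1+1)(-\Delta_D^\omega)^{-1}g$. After~$d$ repetitions, a majorant which was
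only small in $L^2(\omega)$ has become a small multiple of~$\J_1$.

\subsection{Conventions}

All functions are real, and functions of~$s$ alone or of~$t$ alone are also
regarded as functions on~$\Omega$. The norm and inner product without
subscript are those of $L^2(\Omega)$. The expression~$A$ acts in the sense of
distributions. Inequalities between Sobolev functions hold almost everywhere;
for eigenfunctions, which are smooth in~$\Omega$, they then hold everywhere.
We put $\dist(s,\varnothing):=\infty$.

The letters $c,C$ denote positive constants which may change from line to
line. They, and the meaning of ``small~$\eps$'', depend only on the data
listed in the theorem being proved.

\section{Eigenfunctions in a shrinking straight tube}\label{Sec.straight}

In this section we prove Theorem~\ref{Thm.straight}. We assume from the start
that $(2+L)K\eps\leq1$, so that
\begin{equation}\label{small}
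  2a_\eps-L\,|\partial_1a_\eps|\geq1\,.
\end{equation}
In particular $a_\eps\geq1/2$. By the variational characterization of~$E_1$,
applied on each cross-section, the form of~$A$ satisfies, for
$\xi\in H_0^1(\Omega)$,
\begin{equation}\label{coercive}
  Q[\xi]:=\int_\Omega
  \Big(a_\eps|\partial_1\xi|^2
  +\eps^{-2}\big(|\nabla'\xi|^2-E_1\xi^2\big)\Big)
  \ \geq\ \tfrac12\,\|\partial_1\xi\|^2\,.
\end{equation}

\subsection{The transverse and longitudinal operators}

We use two textbook facts about the fixed smooth domain~$\omega$.
First, $\J_1\in C^\infty(\overline\omega)$, and by Hopf's lemma
\cite[Lem.~3.4]{GT} its normal derivative does not vanish. Hence
\begin{equation}\label{Hopf}
  c\,\dist(t,\partial\omega)\leq\J_1(t)\leq C\,\dist(t,\partial\omega)\,.
\end{equation}
Second, the Green operator $\Green:=(-\Delta_D^\omega)^{-1}$ preserves
non-negativity and maps $H^j(\omega)$ boundedly into
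$H^{j+2}(\omega)\cap H_0^1(\omega)$ for every $j\geq0$
\cite[Thms.~8.1 and~8.13]{GT}.
Since $H^{2d}(\omega)$ is embedded in $C^1(\overline\omega)$, the function
$\Green^dg$ vanishes on~$\partial\omega$ and has gradient bounded by
$C\|g\|_{L^2(\omega)}$. By~\eqref{Hopf},
\begin{equation}\label{smoothing}
  |\Green^dg|\leq C\,\|g\|_{L^2(\omega)}\,\J_1
  \qquad\mbox{for all}\quad g\in L^2(\omega)\,.
\end{equation}

The next lemma serves only to make the constants uniform in~$v_0$.

\begin{Lemma}\label{Lem.ODE}
For $1\leq n\leq N+1$,
\begin{enumerate}
\item[(i)]
$|\mu_n|\leq C$, \ $\|\phi_n\|_{C^2(\overline I)}\leq C$ \ and \
$\phi_n^2+\phi_n'^{\,2}\geq c$;
\item[(ii)]
$|\phi_n(s)|\geq c\,\dist\big(s,\nodal(\phi_n)\cup\partial I\big)$
for all $s\in I$;
\item[(iii)]
$\mu_{n+1}-\mu_n\geq c$, if $n\leq N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The minimax principle gives $|\mu_n-(n\pi/L)^2|\leq K$, so
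$|\phi_n''|\leq C|\phi_n|$. Thus $\rho:=\phi_n^2+\phi_n'^{\,2}$ satisfies
$|\rho'|\leq C\rho$, and $\max\rho\leq C\min\rho$. Since
$1\leq\int_I\rho=1+\int_I(\mu_n-v_0)\phi_n^2\leq C$, we get
$c\leq\rho\leq C$.

(ii) Write the lower bound as $\rho\geq2\alpha^2$, with $\alpha>0$.
Then $|\phi_n'|\geq\alpha$ wherever $|\phi_n|\leq\alpha$.
If $|\phi_n(s)|>\alpha$, the claim holds with $c=\alpha/L$.
If $0<|\phi_n(s)|\leq\alpha$, move from~$s$ in the direction in
which~$|\phi_n|$ decreases. It keeps decreasing at a rate at least~$\alpha$
until it vanishes, at an endpoint of~$I$ at the latest. So there is a zero
within distance $|\phi_n(s)|/\alpha$ of~$s$.

(iii) By~(i), $\phi_n'(0)\neq0$. Choose~$\theta$ so that
$y:=\phi_{n+1}-\theta\phi_n$ satisfies $y(0)=y'(0)=0$. We have
$y''=(v_0-\mu_n)\,y-(\mu_{n+1}-\mu_n)\,\phi_{n+1}$, so Gronwall's inequality
gives $|y|\leq C(\mu_{n+1}-\mu_n)$. But $\|y\|_{L^2(I)}\geq1$ by
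orthonormality.
\end{proof}

\subsection{Eigenvalues}

Let~$T_0$ be the operator~\eqref{T} with $a_\eps=1$ and $V_\eps=v_0$.
By separation of variables its eigenvalues are $\mu_n+\eps^{-2}(E_j-E_1)$,
$n,j\geq1$. As $E_2>E_1$, for small~$\eps$ the lowest $N+1$ of them are
$\mu_1,\dots,\mu_{N+1}$. The forms~$q$ and~$q_0$ of~$T$ and~$T_0$ satisfy
$$
  \big|q[\xi]-q_0[\xi]\big|
  \leq K\eps\,\big(\|\partial_1\xi\|^2+\|\xi\|^2\big)
  \leq K\eps\,\big(q_0[\xi]+(K+1)\|\xi\|^2\big)\,,
$$
because the transverse part of~$q_0$ is non-negative.
The minimax principle therefore gives
$$
  |\sigma_n-\mu_n|\leq K\eps\,(\mu_n+K+1)\leq C\eps\,,
  \qquad n\leq N+1\,.
$$
By Lemma~\ref{Lem.ODE}.(iii), for small~$\eps$ we also have
\begin{equation}\label{gap}
  |\sigma_m-\sigma_n|\geq c
  \qquad\mbox{whenever}\quad n\leq N\,,\ m\neq n\,.
\end{equation}
This proves part~(i) of Theorem~\ref{Thm.straight}.

\subsection{The error in $L^2$}

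Fix $n\leq N$. The function $\psi_n^0:=\phi_n\otimes\J_1$ belongs to the
domain of~$T$, and
$$
  f:=(T-\sigma_n)\psi_n^0
  =\big[(1-a_\eps)\phi_n''-(\partial_1a_\eps)\phi_n'
  +(V_\eps-v_0+\mu_n-\sigma_n)\phi_n\big]\,\J_1\,.
$$
Hence $|f|\leq C\eps\,\J_1$. Define~$\psi_n$ to be the orthogonal projection
of~$\psi_n^0$ onto $\ker(T-\sigma_n)$, and let $w:=\psi_n^0-\psi_n$.
Then~$w$ is orthogonal to this kernel and $(T-\sigma_n)w=f$.
So~\eqref{gap} gives $\|w\|\leq C\|f\|$. Since $Aw=(\sigma_n-V_\eps)w+f$,
we have shown that
\begin{equation}\label{error}
  \|w\|\leq C\eps\,,\qquad |Aw|\leq C\,\big(|w|+\eps\,\J_1\big)\,.
\end{equation}
In particular $\psi_n\neq0$ for small~$\eps$.

\subsection{The pointwise estimate}

We need the weak maximum principle in the following form.

\begin{Lemma}[Comparison]\label{Lem.comparison}
Let $b\geq0$ be a constant, $w\in H_0^1(\Omega)$ and
$0\leq W\in H^1(\Omega)$, with $Aw,AW\in L^2(\Omega)$. If
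$|(A+b)w|\leq(A+b)W$, then $|w|\leq W$.
\end{Lemma}

\begin{proof}
For either sign, $\xi:=\max\{\pm w-W,0\}$ belongs to $H_0^1(\Omega)$.
Testing the inequality $(A+b)(\pm w-W)\leq0$ with~$\xi$ gives
$Q[\xi]+b\|\xi\|^2\leq0$. By~\eqref{coercive}, $\partial_1\xi=0$,
and so $\xi=0$.
\end{proof}

\begin{Proposition}\label{Prop.key}
Let $B,\delta>0$ and $\eps^2B\leq1$. If $w\in H_0^1(\Omega)$ satisfies
$$
  \|w\|\leq\delta\,,\qquad |Aw|\leq B\,\big(|w|+\delta\,\J_1\big)\,,
$$
then
$$
  |w(s,t)|\leq C\,\delta\,s\,(L-s)\,\J_1(t)\,,
$$
where~$C$ depends only on $B,L,\omega$ and~$d$.
\end{Proposition}

\begin{proof}
Define functions on~$\omega$ by
$$
  g_0(t):=\int_I|\partial_1w(s,t)|\,ds+\delta\,\J_1(t)\,,\qquad
  g_{j+1}:=(E_1+1)\,\Green g_j\,.
$$
By~\eqref{coercive},
$\frac12\|\partial_1w\|^2\leq(w,Aw)\leq C\delta^2$, so that
$\|g_0\|_{L^2(\omega)}\leq C\delta$. We claim that, for all $j\geq0$,
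\begin{equation}\label{induction}
  |w|+\delta\,\J_1\leq g_j\qquad\mbox{in}\quad\Omega\,.
\end{equation}
This is true for $j=0$, because~$w$ vanishes at $s=0$.
Suppose it is true for some~$j$. Since $E_1\Green\J_1=\J_1$, we have
$$
  W:=g_{j+1}-\delta\,\J_1
  =\Green\big(E_1(g_j-\delta\,\J_1)+g_j\big)\geq0\,.
$$
As $\eps^2B\leq1$ and~$W$ does not depend on~$s$,
\begin{align*}
  \big|(\eps^2A+E_1)\,w\big|
  &\leq E_1|w|+\big(|w|+\delta\,\J_1\big)\\
  &\leq E_1(g_j-\delta\,\J_1)+g_j
  =-\Delta'W=(\eps^2A+E_1)\,W\,.
\end{align*}
Lemma~\ref{Lem.comparison} with $b=\eps^{-2}E_1$ gives $|w|\leq W$,
which is~\eqref{induction} for $j+1$.

Now take $j=d$. By~\eqref{smoothing},
$g_d=(E_1+1)^d\,\Green^dg_0\leq C\delta\,\J_1$. Hence
$|Aw|\leq M\J_1$ with $M:=C\delta$.
Put $\beta(s):=s(L-s)$. Since $\beta''=-2$ and $|\beta'|\leq L$,
inequality~\eqref{small} yields
\begin{equation}\label{barrier}
  A(\beta\J_1)=\big(2a_\eps-\beta'\,\partial_1a_\eps\big)\,\J_1\geq\J_1\,.
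\end{equation}
Lemma~\ref{Lem.comparison} with $b=0$ gives $|w|\leq M\beta\J_1$.
\end{proof}

\subsection{Eigenfunctions and their signs}

By~\eqref{error}, Proposition~\ref{Prop.key} applies to
$w=\psi_n^0-\psi_n$ for small~$\eps$, with $\delta=C\eps$ and $B=C$. Thus
\begin{equation}\label{ratio}
  \left|\frac{\psi_n(s,t)}{\J_1(t)}-\phi_n(s)\right|
  \leq C_1\,\eps\,\dist(s,\partial I)
  \qquad\mbox{in}\quad\Omega\,,
\end{equation}
with a constant~$C_1$ of the usual kind. Together with~\eqref{Hopf}, this
proves part~(ii). By Lemma~\ref{Lem.ODE}.(ii),
$$
  |\phi_n(s)|\geq
  c_1\min\big\{\dist(s,\partial I),\,\dist(s,\nodal(\phi_n))\big\}\,.
$$
If $C_1\eps<c_1$ and $\dist(s,\nodal(\phi_n))>(C_1L/c_1)\,\eps$, the
right-hand side of~\eqref{ratio} is therefore strictly smaller
than~$|\phi_n(s)|$. This proves part~(iii), and the proof of
Theorem~\ref{Thm.straight} is complete.
\qed

\section{Curved tubes}\label{Sec.curved}

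We now deduce Theorem~\ref{Thm.tube}. In the metric~\eqref{metric}, the volume
element is $\eps^{d-1}h\,ds\,dt$ and the Laplacian is
$h^{-1}\partial_1h^{-1}\partial_1+\eps^{-2}h^{-1}\nabla'\!\cdot h\nabla'$.
Multiplication by~$h^{1/2}$ preserves $H_0^1(\Omega)$ and is, up to a constant
factor, a unitary map from $L^2(\tube)$ to $L^2(\Omega)$.
For any partial derivative~$\partial$ and smooth functions $m>0$ and~$p$,
$$
  -m^{-1}\partial\big(m^2p\,\partial(\psi/m)\big)
  =-\partial(p\,\partial\psi)+m^{-1}\partial(p\,\partial m)\,\psi\,.
$$
Apply this with $m=h^{1/2}$, taking $p=h^{-2}$ in the variable~$s$ and
$p=\eps^{-2}$ in the variables~$t_i$. It shows that
$h^{1/2}(-\Delta_D^\tube-\eps^{-2}E_1)h^{-1/2}$ is the operator~\eqref{T} with
\begin{equation}\label{coefficients}
  a_\eps=h^{-2}\,,\qquad
  V_\eps=\frac{\partial_1^2h}{2h^3}-\frac{5(\partial_1h)^2}{4h^4}
  +\frac{\Delta'h}{2\eps^2h}-\frac{|\nabla'h|^2}{4\eps^2h^2}\,.
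\end{equation}

Since~$\rot$ is orthogonal, $|\nabla'h|^2=\eps^2\kappa_1^2$, and clearly
$\Delta'h=0$. The equation $\dot\rot=-\rot\curv'$ and~\eqref{class} bound~$\rot$
in $C^2(\overline I)$, so
\begin{equation}\label{h}
  |h-1|+|\partial_1h|+|\partial_1^2h|\leq C\eps\,.
\end{equation}
Hence, for small~$\eps$, we have $h\geq1/2$, and Assumption~\ref{Ass} holds
with $v_0=-\kappa_1^2/4$ and a constant~$K$ depending only on
$C_\Gamma,\omega$ and~$d$. Theorem~\ref{Thm.tube} follows from
Theorem~\ref{Thm.straight}, with $\lambda_n=\sigma_n+\eps^{-2}E_1$ and
$\Psi_n:=h^{-1/2}\psi_n$.
\qed

\begin{Remark}[Strips on surfaces]
The extension in~\cite[Sec.~5]{FK} is covered as well.
In Fermi coordinates, a strip of width~$2\eps$ about a curve of geodesic
curvature~$\kappa$, on a surface of Gauss curvature~$K_G$, has the metric
$h^2ds^2+\eps^2dt^2$ with $\omega=(-1,1)$ and $h(s,t)=H(s,\eps t)$.
Here~$H$ is smooth and independent of~$\eps$, with
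$\partial_2^2H=-K_GH$, $H(s,0)=1$ and $\partial_2H(s,0)=-\kappa(s)$.
So~\eqref{h} holds, and~\eqref{coefficients} satisfies Assumption~\ref{Ass}
with $v_0=-\kappa^2/4-K_G|_{t=0}/2$.
\end{Remark}

\begin{Remark}[The normalization]\label{Rem.scaling}
We justify the last claim of Remark~\ref{Rem.statement}.
Let~$\Gamma$ be half of a unit circle, so that $L=\pi$ and $h=1-\eps t_2$.
The variables separate: $h^{1/2}\Psi_1=\phi_1\otimes\chi$, where
$\phi_1$ is a multiple of~$\sin s$ and
$-\Delta'\chi+\frac34\eps^2h^{-2}\chi=\eps^2\lambda_1\chi$.
Since $t_2\J_1$ is not a multiple of~$\J_1$, there is an eigenfunction~$\J_j$
of $-\Delta_D^\omega$, with $j\geq2$, which is not orthogonal to it. We have
$$
  (\eps^2\lambda_1-E_j)\int_\omega\chi\,\J_j
  =\tfrac34\,\eps^2\int_\omega h^{-2}\chi\,\J_j\,.
$$
If $\|\chi-\J_1\|_{L^2(\omega)}$ were $o(\eps^3)$, the left-hand side would be
$o(\eps^3)$, while the right-hand side would be
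$\frac32\eps^3\int_\omega t_2\J_1\J_j+o(\eps^3)$. This is impossible.
Putting the factor $\eps^{-(d-1)/2}$ on the left of
Theorem~\ref{Thm.tube}.(ii) only would give
$\chi-\J_1=O(\eps^{(d+1)/2})$, which is thus false for $d\geq6$.
\end{Remark}

\section{The shape of the nodal set}\label{Sec.shape}

The barrier~\eqref{barrier} also controls the longitudinal derivative of the
error. We use Kruzhkov's device of introducing a second space
variable~\cite{Kruzhkov}.

\begin{Proposition}\label{Prop.derivative}
In Theorem~\ref{Thm.straight} one also has
$|\partial_1\psi_n-\phi_n'\J_1|\leq C\eps\,\J_1$.
\end{Proposition}

\begin{proof}
Let $w=\psi_n^0-\psi_n$. The proof of Proposition~\ref{Prop.key} gives
$|Aw|\leq M\J_1$ and $|w|\leq M\beta\J_1$ with $M=C\eps$.
On the Lipschitz domain $D:=\{(s,r):0<r<s<L\}\times\omega$ consider
$$
  z:=w(s,t)-w(r,t)\,,\qquad Z:=M\beta(s-r)\,\J_1(t)\,,
$$
and the expression
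$$
  \tilde A:=-\partial_s\,a_\eps(s,t)\,\partial_s
  -\partial_r\,a_\eps(r,t)\,\partial_r+\eps^{-2}(-\Delta'-E_1)\,.
$$
Then $\tilde Az=(Aw)(s,t)-(Aw)(r,t)$. The computation~\eqref{barrier}, made in
each of the variables~$s$ and~$r$, gives
$\tilde AZ\geq2M\J_1\geq|\tilde Az|$.
Moreover, $|z|\leq Z$ on~$\partial D$ in the sense of traces.
Indeed, $z=0$ if $r=s$ or $t\in\partial\omega$, while for $r=0$ or $s=L$ the
inequality follows from $|w|\leq M\beta\J_1$ and $\beta(L-r)=\beta(r)$.
So $\max\{\pm z-Z,0\}\in H_0^1(D)$. The form of~$\tilde A$ obeys the analogue
of~\eqref{coercive}, and the proof of Lemma~\ref{Lem.comparison} gives
$|z|\leq Z\leq ML\,(s-r)\,\J_1$. Divide by $s-r$ and let $r\to s$.
\end{proof}

By Sturm's oscillation theorem, $\phi_n$ has exactly $n-1$ zeros
$s_1<\dots<s_{n-1}$ in~$I$.

\begin{Corollary}
In Theorems~\ref{Thm.tube} and~\ref{Thm.straight}, for small~$\eps$ and
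$2\leq n\leq N$, the nodal set of the $n$th eigenfunction consists of $n-1$
disjoint graphs $\{(\gamma_j(t),t):t\in\omega\}$, where
$\gamma_j\in C^\infty(\overline\omega)$ and $|\gamma_j-s_j|\leq C\eps$.
In particular, there are exactly~$n$ nodal domains, and the closure of the
nodal set meets~$\partial\Omega$, in exactly two points if $d=n=2$.
\end{Corollary}

\begin{proof}
It is enough to consider~$\psi_n$. By elliptic regularity it is smooth on
$I\times\overline\omega$. So is $F:=\psi_n/\J_1$, because~$\psi_n$ vanishes on
$I\times\partial\omega$ and~$\J_1$ vanishes there to first order exactly.
Inequality~\eqref{ratio} and the bound $|\partial_1F-\phi_n'|\leq C\eps$ of
Proposition~\ref{Prop.derivative} extend to $I\times\overline\omega$ by
continuity. Thus~$F$ has the sign of~$\phi_n$ outside the intervals
$|s-s_j|\leq C\eps$.

By Lemma~\ref{Lem.ODE}.(i), $|\phi_n'|\geq c$ at all points of~$\overline I$
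within distance~$c$ of some~$s_j$. For small~$\eps$ the above intervals are
therefore disjoint and contained in~$I$, the derivative~$\partial_1F$ does not
vanish on them, and $F(\cdot,t)$ changes sign across each of them.
Hence $F(\cdot,t)$ has exactly one zero~$\gamma_j(t)$ in each interval, and
$\gamma_j$ is smooth by the implicit function theorem.
The graphs cut~$\Omega$ into~$n$ regions, which are connected
because~$\omega$ is.
\end{proof}

The last sentence of the corollary is obtained in~\cite{FK} from Courant's
theorem. A graph property of this kind was proved in~\cite{Lampart} for closed
manifolds fibred over a circle.

\end{document}
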